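# Gauge groups and diffeomorphism groups of closed manifolds as colimits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henriques proved that loop groups and the universal cover of $\mathrm{Diff}_+(S^1)$ are colimits of their subgroups supported in intervals. We compute the corresponding colimit over the balls of any closed connected manifold $M$. For gauge groups, and for groups of diffeomorphisms, contactomorphisms or homeomorphisms, it is the universal cover of the identity component. For the group preserving a symplectic or volume form of degree $k$, it is instead a central extension of the kernel of the flux by $H^{k-2}(M;\mathbb R)$. A basis of balls yields the same colimit if and only if any two points lie in a common member. These identifications hold as topological groups, and they pass to central extensions.

## 1 Introduction and statement of results

To write a topological group as the colimit of a diagram $\{H_\alpha\}$ is to give a presentation of it. The generators are the elements of the $H_\alpha$. The relations are the multiplication tables of the $H_\alpha$, together with the identifications made by the arrows. A homomorphism out of the colimit is continuous exactly when it is continuous on every $H_\alpha$.

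Henriques [Hen19, Thms 3 and 11] found such presentations for two groups attached to the circle:
$$LK=\operatorname*{colim}_{I\subset S^1}L_IK,\qquad \widetilde{\mathrm{Diff}}_+(S^1)=\operatorname*{colim}_{I\subset S^1}\mathrm{Diff}_0(I).$$
Here $K$ is a compact, simple, simply connected Lie group, and the groups on the right consist of the elements supported in an interval $I$. He also treated central extensions, and noted that his results hold for $C^r$ loops with $r\ge1$ and $C^r$ diffeomorphisms with $r\ge2$. His argument uses the cyclic arrangement of the intervals in a cover.

Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge1$, and $G$ is one of the following groups, with its $C^r$ or $C^\infty$ topology:

- **(a)** the $C^r$ gauge group, $0\le r\le\infty$, of a smooth principal bundle over $M$ whose structure group is any finite-dimensional Lie group of positive dimension;
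- **(b)** the group $\mathrm{Diff}^r(M)$, $0\le r\le\infty$, where $\mathrm{Diff}^0(M)=\mathrm{Homeo}(M)$;
- **(c)** the group of smooth contactomorphisms of a cooriented contact structure;
- **(d)** the group of smooth diffeomorphisms preserving a $k$-form $\omega$ that is either symplectic ($k=2$) or a volume form ($k=n\ge2$).

A *ball* $B\subset M$ is the image of the closed unit disc under a smooth embedding $\mathbb R^n\to M$, and $\mathring B$ is its interior. Let $G(B)\subset G$ be the subgroup of elements supported in $B$. We will see that $G$ and $G(B)$ are locally contractible. We write $\tilde G$ and $\tilde G(B)$ for the universal covers of their identity components.

In case (d) there is the flux homomorphism $\mathrm{Flux}:\tilde G\to H^{k-1}(M;\mathbb R)$, which sends the isotopy generated by $X_t$ to $\int_0^1[i_{X_t}\omega]\,dt$. We write $\tilde G_{\rm ex}$ for its kernel.

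A *basis of balls* is a family $\mathcal B$ of balls such that every point has arbitrarily small neighbourhoods in $\mathcal B$, and every member lies in the interior of another member. It satisfies the *two-point condition* if any two points of $M$ lie in a common member. The family of all balls is a basis satisfying this condition. Put
$$C:=\operatorname*{colim}_{B\in\mathcal B}\tilde G(B),$$
and let $N\triangleleft C$ be normally generated by the commutators of $\tilde G(B)$ with $\tilde G(B')$, for disjoint $B,B'\in\mathcal B$.

**Main Theorem.** *Let $\mathcal B$ be any basis of balls.*

1. *In cases (a), (b) and (c), the natural map $C/N\to\tilde G$ is an isomorphism of topological groups.*
2. *In case (d), there is an exact sequence*
$$0\to H^{k-2}(M;\mathbb R)\to C/N\to\tilde G\xrightarrow{\ \mathrm{Flux}\ }H^{k-1}(M;\mathbb R)\to0.$$
*It exhibits $C/N$ as a central extension of the topological group $\tilde G_{\rm ex}$, and this extension does not depend on $\mathcal B$.*
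3. *In all four cases, $N$ is trivial if and only if $\mathcal B$ satisfies the two-point condition.*
4. *Under that condition, every central extension of $C$ is the colimit of its pullbacks to the groups $\tilde G(B)$.*

The groups $L_IK$ and $\mathrm{Diff}_0(I)$ are connected and simply connected. So the case $M=S^1$ contains Henriques' two theorems and their centrally extended versions, now for every $r\ge0$. By Alexander's trick, no local covering groups are needed for homeomorphisms in any dimension:
$$\widetilde{\mathrm{Homeo}}(M)=\operatorname*{colim}_{B\subset M}\mathrm{Homeo}(B\text{ rel }\partial B).$$

Part 2 has no counterpart on the circle. It says that some relations among locally supported isotopies do not follow from local relations, and that $H^{k-2}(M;\mathbb R)$ measures them exactly. For a volume form on $\mathbb{CP}^2$, for example, the colimit over all balls maps onto $\tilde G$ with kernel $\mathbb R$. For a symplectic form, it is always $\widetilde{\mathrm{Ham}}(M,\omega)\times\mathbb R$ (Corollary 12).

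*Remark.* Generation by locally supported elements is classical [EK71, Thu74, Ban78]. Our subject is the relations and the topology. The subgroup $N$, and the plan of reducing to short relations and then reordering them, come from [Hen19].

In higher dimensions, the closest earlier work is Thurston's fragmentation of the classifying space $\overline{BG}$ [Thu74, Mat11], developed further in [HR99, Nar23]. The fundamental group of that space is the abstract group $\tilde G$. So for diffeomorphisms with $r\ge1$, and for contactomorphisms, the purely algebraic content of part 1 is close to what Thurston's method provides. Homological results for volume-preserving groups are due to McDuff [McD82]. To our knowledge, the identification of the topology, the case of homeomorphisms, the computation in part 2 and the criterion in part 3 are new. The two-point condition is the second in Weiss's sequence of covering conditions [Wei99].

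Section 2 proves a general criterion and verifies it for each family of groups. Section 3 applies the results to the gluing of representations and of splittings of central extensions.

## 2 Colimits and central extensions

A group is *locally contractible* if every neighbourhood of $e$ contains a smaller one whose inclusion is null-homotopic. We call a topological group *admissible* if it is metrizable, connected, simply connected and locally contractible. In a *central extension* of topological groups, the kernel carries the subspace topology and the projection has a continuous local section.

We use the monodromy principle [Che46, Ch. II, §VII]. Let $s$ map a neighbourhood of $e$ in an admissible group $\Gamma$ to a group $T$, with $s(xy)=s(x)s(y)$ for all $x,y$ near $e$. Then a unique homomorphism $\Gamma\to T$ agrees with $s$ near $e$.

A *null sequence* is a sequence converging to the neutral element. For a topological group $H$, let $H^\flat$ be the group of null sequences, modulo equality for all large indices. A continuous homomorphism induces a map on these groups, which we denote by the same letter. In a metrizable group:

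> $(\ast)$ A property holds for all elements near $e$ if and only if it holds eventually along every null sequence.

Working with null sequences spares us all estimates on the growth of supports.

**Definition 1.** A covariant functor $E$ from open subsets of $M$ to groups is *fragmentable* if the following hold for all $U$ and $V$.

- **(E1)** $E(\emptyset)$ is trivial, and every element of $E(U)$ comes from some $E(U')$ with $\overline{U'}\subset U$.
- **(E2)** Every element of $E(U\cup V)$ is a product $xy$, with $x$ coming from $E(U)$ and $y$ from $E(V)$.
- **(E3)** If $x\in E(U)$ and $y\in E(V)$ have the same image in $E(U\cup V)$, then both come from a single element of $E(U\cap V)$.
- **(E4)** If $U\cap V=\emptyset$, then the images of $E(U)$ and $E(V)$ commute in $E(U\cup V)$.

The structure maps need not be injective, but we omit them from the notation. The axioms imply that $E(U\cup V)\cong E(U)\times E(V)$ when $U$ and $V$ are disjoint.

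**Lemma 2.** *Let $E$ be fragmentable, and let $f_j:E(O_j)\to T$, $1\le j\le m$, be homomorphisms. Suppose that each pair $f_j,f_l$ has a common extension to a homomorphism $E(O_j\cup O_l)\to T$. Then all the $f_j$ have a common extension to a homomorphism $E(O_1\cup\dots\cup O_m)\to T$.*

*Proof.* By induction, $f_1,\dots,f_{m-1}$ extend to $f_A:E(A)\to T$, where $A=O_1\cup\dots\cup O_{m-1}$. By (E2), the group $E(A\cap O_m)$ is generated by the $E(O_j\cap O_m)$ with $j<m$. Hence $f_A$ and $f_m$ agree on it. Define
$$f(xy):=f_A(x)f_m(y),\qquad x\in E(A),\ y\in E(O_m).$$
If $xy=x'y'$, then by (E3) the elements $x'^{-1}x$ and $y'y^{-1}$ come from one element of $E(A\cap O_m)$. Thus $f_A(x'^{-1}x)=f_m(y'y^{-1})$, and $f$ is well defined on $E(A\cup O_m)$.

For multiplicativity it suffices, given $x\in E(A)$ and $y\in E(O_m)$, to find $x'\in E(A)$ and $y'\in E(O_m)$ with
$$yx=x'y'\qquad\text{and}\qquad f_m(y)f_A(x)=f_A(x')f_m(y').$$
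Suppose first that $x$ comes from some $E(O_j)$. Use (E2) to write $yx=x'y'$ in $E(O_j\cup O_m)$, with $x'\in E(O_j)$, and apply the common extension of $f_j$ and $f_m$. A general $x$ is a product of such elements, and we move $y$ past them one at a time. ∎

Now let $\{H_B\}$ be a diagram of admissible groups indexed by all balls. Suppose given compatible continuous homomorphisms $\iota_B:H_B\to\Gamma$ to an admissible group.

**Definition 3.** A *model* for these data consists of a fragmentable functor $E$, an isomorphism $\varepsilon:E(M)\to\Gamma^\flat$, and homomorphisms $\lambda_B:E(\mathring B)\to H_B^\flat$, natural in $B$, such that:

- **(M1)** $\iota_B\lambda_B=\varepsilon$ on $E(\mathring B)$;
- **(M2)** if $B\subset\mathring B'$, then the image of $H_B^\flat\to H_{B'}^\flat$ lies in the image of $\lambda_{B'}$.

**Proposition 4.** *Suppose that a model exists. Let $\mathcal B$ be a basis of balls, let $C=\operatorname{colim}_{\mathcal B}H_B$, and define $N$ as in the introduction. Then the $\iota_B$ induce an isomorphism of topological groups $C/N\to\Gamma$. If $\mathcal B$ satisfies the two-point condition, then $N$ is trivial.*

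*Proof.* Disjoint balls $B_1,B_2$ lie in the interiors of slightly larger disjoint balls. By (M2), (M1) and (E4), the images of $H_{B_1}^\flat$ and $H_{B_2}^\flat$ commute in $\Gamma^\flat$. By $(\ast)$ and connectedness, the images of $H_{B_1}$ and $H_{B_2}$ commute in $\Gamma$. So $N$ maps trivially to $\Gamma$.

Let $\bar C$ be $C$ if the two-point condition holds, and $C/N$ otherwise. Let $\varphi_B:H_B\to\bar C$ be the canonical maps. Both assertions follow once we show that $\pi:\bar C\to\Gamma$ is an isomorphism of topological groups.

*Step 1: an inverse on null sequences.* Call an open set $U$ *subordinate* if $U\subset\mathring B$ for some $B\in\mathcal B$. In that case let $f_U:E(U)\to\bar C^\flat$ be induced by $\varphi_B\lambda_B$. By (E1) and (E2), $E(U)$ is generated by the groups $E(\mathring D)$ with $D\in\mathcal B$ and $D\subset U$. On these, $f_U$ equals $\varphi_D\lambda_D$. So $f_U$ is independent of $B$, and is compatible with inclusions.

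By the Lebesgue number lemma, there is a finite cover $O_1,\dots,O_m$ of $M$ by non-empty open sets such that $O_j\cup O_l$ is subordinate whenever $O_j$ meets $O_l$. Under the two-point condition, the sets $\mathring B\times\mathring B$ cover $M\times M$, so we can arrange that *every* $O_j\cup O_l$ is subordinate.

If instead $\bar C=C/N$ and $O_j\cap O_l=\emptyset$, the generators described above show that $f_{O_j}$ and $f_{O_l}$ have commuting images. They therefore extend to $E(O_j\cup O_l)\cong E(O_j)\times E(O_l)$.

In either case, Lemma 2 gives $f:E(M)\to\bar C^\flat$ extending all the $f_{O_j}$. It extends every $f_U$, since $E(U)$ is generated by the $E(U\cap O_j)$. Put $F=f\varepsilon^{-1}:\Gamma^\flat\to\bar C^\flat$. Given $B\in\mathcal B$, choose $B'\in\mathcal B$ with $B\subset\mathring B'$. Then (M1) and (M2) give
$$F\circ\iota_B=\varphi_B\quad\text{on }H_B^\flat.\tag{1}$$

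*Step 2: an inverse near the identity.* Choose $B_j\in\mathcal B$ with $O_j\subset\mathring B_j$. Fix metrics on $\Gamma$ and on the $H_{B_j}$, and write $|\cdot|$ for the distance to $e$. For $\gamma\in\Gamma$, let $\delta(\gamma)\in[0,\infty]$ be the infimum of $\sum_j|h_j|$ over all factorizations
$$\gamma=\iota_{B_1}(h_1)\cdots\iota_{B_m}(h_m),\qquad h_j\in H_{B_j}.\tag{2}$$
By (E2) and (M1), every null sequence in $\Gamma$ eventually factors in this way into null sequences. Hence $\delta(\gamma)\to0$ as $\gamma\to e$.

For each $\gamma$ near $e$, choose a factorization (2) with $\sum_j|h_j(\gamma)|\le\delta(\gamma)+|\gamma|$, and put
$$s(\gamma):=\varphi_{B_1}(h_1(\gamma))\cdots\varphi_{B_m}(h_m(\gamma)).$$
Then $s(e)=e$, the map $s$ is continuous at $e$, and $\pi s(\gamma)=\gamma$.

By (1), every null sequence $(\gamma_i)$ satisfies $(s(\gamma_i))=F((\gamma_i))$ in $\bar C^\flat$. Since $F$ is a homomorphism, $(\ast)$ applied to $\Gamma\times\Gamma$ gives $s(\gamma\gamma')=s(\gamma)s(\gamma')$ for all $\gamma,\gamma'$ near $e$. In the same way, (1) gives $s\iota_B=\varphi_B$ near $e\in H_B$, for every $B\in\mathcal B$.

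*Step 3: a global inverse.* By the monodromy principle, $s$ agrees near $e$ with a homomorphism $\bar s:\Gamma\to\bar C$. It is continuous at $e$, hence continuous. The identities $\pi\bar s=\mathrm{id}$ and $\bar s\iota_B=\varphi_B$ hold near $e$, hence everywhere by connectedness. The images of the $\varphi_B$ generate $\bar C$, so $\bar s\pi=\mathrm{id}$. ∎

The next statement adapts [Hen19, Prop. 2] to factorizations that are only known to be continuous at $e$.

**Proposition 5.** *Suppose that a model exists and that $\mathcal B$ satisfies the two-point condition. Let $\Gamma'$ be a central extension of $\Gamma$ by $Z$, and let $H'_B$ be its pullback to $H_B$. Then $C':=\operatorname{colim}_{\mathcal B}H_B'\to\Gamma'$ is an isomorphism of topological groups.*

*Proof.* Two members of $\mathcal B$ whose interiors meet contain a common member. As $M$ is connected, so is the poset $\mathcal B$. The copies of $Z$ are therefore identified in $C'$, where they form a central subgroup with quotient $C\cong\Gamma$. The composite $Z\to C'\to\Gamma'$ is the inclusion, so $C'\to\Gamma'$ is a continuous bijection.

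Let $x\in\Gamma'$ be near $e$, with image $\gamma\in\Gamma$. Lift the factors $h_j(\gamma)$ of (2) using local sections of the $H'_{B_j}$ that preserve $e$. Let $s'(x)\in C'$ be the product of the lifts. The preimage of $x$ is $s'(x)z(x)$ for some $z(x)\in Z$. As $x\to e$, we have $s'(x)\to e$. Hence $z(x)\to e$ in $\Gamma'$, and so in $Z$. The inverse map is thus continuous. ∎

The necessity of the two-point condition can be proved for all our groups at once.

**Lemma 6.** *In cases (a)–(d), if $\mathcal B$ fails the two-point condition, then $N$ is non-trivial.*

*Proof.* Suppose that no member of $\mathcal B$ contains both $x$ and $y$. Then $x\ne y$. Let $G_x\subset G$ be the subgroup of elements whose support misses $x$, and define $G_y$ likewise. Each $G(B)$ with $B\in\mathcal B$ lies in $G_x$ or in $G_y$. We obtain a homomorphism of abstract groups
$$C\to G_x*_{G_x\cap G_y}G_y.$$

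Take disjoint neighbourhoods $B,B'\in\mathcal B$ of $x$ and $y$. Exponentiating an infinitesimal transformation that is supported in $B$ and non-zero at $x$, we find $g\in\tilde G(B)$ whose image lies in $G_y\setminus G_x$. Similarly, some $g'\in\tilde G(B')$ has image in $G_x\setminus G_y$. Their commutator lies in $N$. It maps to a reduced word of length four in the amalgamated product, so it is non-trivial. ∎

To prove the Main Theorem, it remains to identify $\Gamma$ and construct a model in each case.

### 2.1 Gauge groups

From now on $H_B=\tilde G(B)$. We say that a sequence is *supported in* an open set $U$ if its terms are eventually supported in one fixed compact subset of $U$.

**Theorem 7.** *In case (a), the maps $\tilde G(B)\to\tilde G$ admit a model. In particular, $C/N\cong\tilde G$.*

The following lemma will also be used for diffeomorphisms.

**Lemma 8.** *Let $G$ be a metrizable topological group of gauge transformations over $M$, or of homeomorphisms of $M$. Suppose that $G$ and all the $G(B)$ are locally contractible, and that:*

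> **(F)** *every null sequence supported in $U\cup V$ is eventually the product of a null sequence supported in $U$ and one supported in $V$.*

*Then the maps $\tilde G(B)\to\tilde G$ admit a model.*

*Proof.* The groups $\tilde G$ and $\tilde G(B)$ are admissible. The covering maps identify $\tilde G^\flat$ with $G^\flat$, and $\tilde G(B)^\flat$ with $G(B)^\flat$. Let $E(U)\subset G^\flat$ consist of the sequences supported in $U$. Take $\varepsilon$ to be the identity and $\lambda_B$ the inclusion. Then (E2) is (F), and (E3) is the equality $E(U)\cap E(V)=E(U\cap V)$. The other conditions are immediate. ∎

*Proof of Theorem 7.* The map $X\mapsto\exp X$ is a homeomorphism from a neighbourhood of $0$ in the space of $C^r$ sections of the adjoint bundle onto a neighbourhood of $e\in G$. It preserves supports, so $G$ and the $G(B)$ are locally contractible.

Let $g_i=\exp X_i$ be a null sequence with supports in a compact set $S\subset U\cup V$. Choose a smooth function $\rho$, compactly supported in $U$ and equal to $1$ near $S\setminus V$. Then $g_i=\exp(\rho X_i)\exp((1-\rho)X_i)$, which proves (F). ∎

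### 2.2 Diffeomorphism groups

#### 2.2.1 Diffeomorphisms, contactomorphisms and homeomorphisms

**Theorem 9.** *In cases (b) and (c), the maps $\tilde G(B)\to\tilde G$ admit a model. In particular, $C/N\cong\tilde G$.*

For homeomorphisms we need the deformation theorem of Edwards and Kirby [EK71, Thm 5.1], in the following form. Let $L$ be a compact subset of an open set $U\subset M$, and let $D\subset M$ be a closed set with an open neighbourhood $D'$. Give the space of embeddings $U\to M$ the compact-open topology. Then there is a continuous map $f\mapsto f'$ from a neighbourhood of the inclusion to that space, fixing the inclusion, such that:

- $f'$ is the identity on $L$;
- $f'=f$ outside a fixed compact set $L'\subset U$;
- $f'$ is the identity on $U\cap D$ whenever $f$ is the identity on $U\cap D'$.

*Proof of Theorem 9.* We verify the hypotheses of Lemma 8. For (F), let $(g_i)$ be a null sequence with supports in a compact set $S\subset U\cup V$. Choose a compact set $L\subset U$ with $S\setminus V\subset\mathring L$.

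*Diffeomorphisms with $r\ge1$, and contactomorphisms.* There is a homeomorphism $\Psi$ from a neighbourhood of $0$ in the space of $C^r$ (respectively smooth) sections of a vector bundle onto a neighbourhood of $e\in G$, with two properties:

- $\operatorname{supp}\Psi(X)=\operatorname{supp}X$;
- if $W$ is a neighbourhood of $L$, and $X,Y$ are small enough and agree on $W$, then $\Psi(X)$ and $\Psi(Y)$ agree on $L$.

For diffeomorphisms, take $\Psi(X)(x)=\exp_xX(x)$, where $X$ is a vector field.

For contactomorphisms, take Lychagin's chart [Lyc77]. Let $\alpha$ be a contact form, and suppose $g^*\alpha=e^u\alpha$. Then the graph $\{(x,g(x),u(x))\}$ is Legendrian in $M\times M\times\mathbb R$. The Legendrian neighbourhood theorem identifies a neighbourhood of the graph of $e$ with a neighbourhood of the zero section of $J^1M$, sending $(x,x,0)$ to $0_x$. The graph of $\Psi(X)$ then corresponds to the $1$-jet of the function $X$. Both properties follow from this description.

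The first property gives local contractibility. Next, choose $\rho$ compactly supported in $U$ and equal to $1$ near $L$. Write $g_i=\Psi(X_i)$ and put $h_i=\Psi(\rho X_i)$. This null sequence is supported in $U$, and $h_i$ agrees with $g_i$ on $L$ for large $i$. So $h_i^{-1}g_i$ has support in the compact set $S\setminus\mathring L\subset V$.

*Homeomorphisms.* The group $G$ is locally contractible by [EK71, Cor. 1.1], and $G(B)$ is by Alexander's trick. Choose a compact neighbourhood $S'$ of $S$ inside $\mathring L\cup V$. Apply the deformation theorem to $g_i|_U$, with $D=M\setminus\mathring S'$ and $D'=M\setminus S$. Extend the resulting embeddings by $g_i$ outside $L'$.

This gives local homeomorphisms $k_i:M\to M$ that converge uniformly to the identity. For large $i$ they are covering maps homotopic to the identity, hence homeomorphisms. They are supported in $S'\setminus\mathring L\subset V$. Finally, $g_ik_i^{-1}$ is supported in $g_i(L')$, which eventually lies in a fixed compact subset of $U$. ∎

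*Remark 10.* In cases (a) and (b) with $r=\infty$, the same proofs apply to the based group $G_*$ of elements that agree with the identity to infinite order at a point $p$, with local subgroups $G_*\cap G(B)$. One restricts the charts to sections that are flat at $p$.

On the circle, [Hen19, Props 10 and 19] also describe $G_*$ as the *Hausdorff* colimit over intervals with $p\notin\mathring I$. Henriques suggests that the ordinary colimit is different, and the argument of Lemma 6 confirms this. Let $G_\pm\subset G_*$ consist of the elements that are trivial on some right, respectively left, neighbourhood of $p$. The ordinary colimit maps to $G_+*_{G_+\cap G_-}G_-$. Take two elements supported in short intervals on opposite sides of $p$, with $p$ in both supports. Their commutator is trivial in $G_*$, but not in this amalgamated product.

#### 2.2.2 Symplectic and volume-preserving diffeomorphisms

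We turn to case (d). Write $\Omega^j$ for the smooth $j$-forms on $M$, with the $C^\infty$ topology, and put $\Omega^j=0$ for $j<0$. Write $H^j=H^j(M;\mathbb R)$. Hodge theory provides continuous linear maps $P:\Omega^j\to\Omega^{j-1}$ with $dP\tau=\tau$ for exact $\tau$. Contraction with $\omega$, or with any $k$-form close to it, is an isomorphism $TM\to\Lambda^{k-1}T^*M$.

**Theorem 11.** *The flux is surjective. There is an admissible central extension*
$$0\to H^{k-2}\to\hat G\to\tilde G_{\rm ex}\to1,$$
*together with compatible lifts $\iota_B:\tilde G(B)\to\hat G$ of the natural maps, and these lifts admit a model. In particular, $C/N\cong\hat G$.*

The group $\hat G$ is a version of the Kostant–Souriau extension, respectively of Ismagilov's extension [Ism96, §25.3]. See [DJNV19] for extensions of this kind, and [JRV24] for their universality in the volume-preserving case. We give a direct construction because we need real coefficients and control of supports.

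We first record what the theorem gives for symplectic forms. In that case $\tilde G_{\rm ex}$ is the universal cover $\widetilde{\mathrm{Ham}}(M,\omega)$ of the Hamiltonian group, and it is perfect [Ban78].

**Corollary 12.** *If $\omega$ is symplectic, then $\operatorname{colim}_{B\subset M}\tilde G(B)\cong\widetilde{\mathrm{Ham}}(M,\omega)\times\mathbb R$.*

*Proof.* The Calabi homomorphisms $\tilde G(B)\to\mathbb R$ are continuous, non-zero and compatible with inclusions [MS17, §10.3]. They induce a non-zero continuous homomorphism $\hat G\to\mathbb R$. It cannot vanish on $H^0=\mathbb R$, because $\tilde G_{\rm ex}$ is perfect. A multiple of it is therefore a continuous retraction onto $H^0$, which splits the extension. ∎

**Integration over simplices.** For a smooth map $c:\Delta^p\times M\to M$, let $I(c)\in\Omega^{k-p}$ be the integral of $c^*\omega$ over $\Delta^p$. Extend $I$ linearly to chains. We choose the signs so that $I(c)=c^*\omega$ for $p=0$, and so that Stokes' formula reads $dI(c)=I(\partial c)$. For an isotopy $c_t$ generated by $X_t$, this gives $I(c)=\int_0^1c_t^*i_{X_t}\omega\,dt$.

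Embed $M$ in a Euclidean space, with tubular retraction $\mathrm{pr}$. For diffeomorphisms $f_0,\dots,f_p$ near $e$, put
$$\Delta(f_0,\dots,f_p)(t,x)=\mathrm{pr}\Big(\sum_j t_jf_j(x)\Big),\qquad\langle f_0,\dots,f_p\rangle=I\big(\Delta(f_0,\dots,f_p)\big).$$
This form is continuous and alternating in the $f_j$. Its restriction to an open set depends only on the restrictions of the $f_j$. In particular, it vanishes on any open set where two of them agree. Moreover,
$$d\langle f_0,\dots,f_p\rangle=\sum_j(-1)^j\langle f_0,\dots,\widehat{f_j},\dots,f_p\rangle,\qquad\langle f_0h,\dots,f_ph\rangle=h^*\langle f_0,\dots,f_p\rangle.\tag{3}$$
Setting $\theta(f):=\langle e,f\rangle\in\Omega^{k-1}$, we obtain
$$d\theta(f)=f^*\omega-\omega,\qquad\theta(gh)=h^*\theta(g)+\theta(h)-d\langle e,h,gh\rangle.\tag{4}$$

The next lemma is Moser's method [Mos65], with control of $\theta$.

**Lemma 13.** *For $f\in\mathrm{Diff}^\infty(M)$ near $e$ and closed $\tau\in\Omega^{k-1}$ near $0$, there are $R(f,\tau)\in G$ and $\kappa(f,\tau)\in\Omega^{k-2}$, depending continuously on $(f,\tau)$, such that*
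$$\theta(R(f,\tau))=\tau+d\kappa(f,\tau).$$
*On any open set where $\theta(f)=\tau$, we have $R(f,\tau)=f$ and $\kappa(f,\tau)=0$.*

*Proof.* Put $\sigma=\theta(f)-\tau$, so that $f^*\omega=\omega+d\sigma$. For $s\in[0,1]$, define $Y_s$ by
$$i_{Y_s}(\omega+s\,d\sigma)=-\sigma,$$
and let $m_s$ be its flow. Cartan's formula gives $\frac d{ds}m_s^*(\omega+s\,d\sigma)=0$. Hence $R:=fm_1$ preserves $\omega$.

Contracting the defining equation with $Y_s$ gives $i_{Y_s}\sigma=0$, so $L_{Y_s}\sigma=i_{Y_s}d\sigma$. The path $c_s=fm_s$ therefore satisfies
$$\begin{aligned}I(c)&=\int_0^1m_s^*\,i_{Y_s}(\omega+d\sigma)\,ds=\int_0^1m_s^*\big(-\sigma+(1-s)L_{Y_s}\sigma\big)\,ds\\&=\int_0^1\frac d{ds}\big((1-s)\,m_s^*\sigma\big)\,ds=-\sigma.\end{aligned}$$

Now consider $q(s,t,x)=\mathrm{pr}\big((1-t)x+t\,c_s(x)\big)$. Let $\kappa$ be the integral of $q^*\omega$ over $[0,1]^2$, suitably oriented. Stokes' formula gives
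$$d\kappa=\theta(R)-\theta(f)-I(c)=\theta(R)-\tau.$$
On an open set where $\sigma=0$, the flow $m_s$ is the identity and $q$ is independent of $s$. There, $R=f$ and $\kappa=0$. Continuity follows from the continuous dependence of flows on vector fields. ∎

For $g\in G$ near $e$, put $f_t=\mathrm{pr}((1-t)\,\mathrm{id}+tg)$. Then $R(f_t,t\theta(g))$ is a path in $G$ from $e$ to $g$, supported in $\operatorname{supp}g$. It depends continuously on $g$, and is constant for $g=e$. Hence $G$ and the $G(B)$ are locally contractible.

**The extension $\hat G$.** Let $\mathcal D$ be the universal cover of the identity component of $\mathrm{Diff}^\infty(M)$. This is a Fréchet manifold, and we write $\mathcal C_p$ for its smooth singular $p$-chains. They compute its singular homology: both theories satisfy Mayer–Vietoris, commute with directed unions of open sets, and agree on convex open subsets of a chart. The maps $I:\mathcal C_p\to\Omega^{k-p}$ take right translation by $h$ to pullback by $h$.

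The vanishing argument in the next proof is due to Gottlieb [Got69].

**Lemma 14.** *For every $2$-cycle $z\in\mathcal C_2$, the form $I(z)$ is exact.*

*Proof.* Let $\mathrm{ev}:\mathcal D\times M\to M$ be the evaluation map. Up to sign, the class of $I(z)$ is the slant product of $\mathrm{ev}^*[\omega]$ with $[z]$. By the Hurewicz theorem, $[z]$ is represented by a sphere, which gives a map $A:S^2\times M\to M$. On real cohomology,
$$A^*u=1\otimes u+\nu\otimes Du,$$
where $\nu$ generates $H^2(S^2)$ and $D$ is a derivation of degree $-2$. We must show that $D[\omega]=0$.

For $u\in H^2$, let $l\ge1$ be minimal with $u^l=0$. Then $0=D(u^l)=l\,u^{l-1}Du$, and $Du$ is a scalar, so $Du=0$. This settles the symplectic case.

If $\omega$ is a volume form, then $0=D([\omega]u)=(D[\omega])u$ for all $u\in H^2$. Poincaré duality gives $D[\omega]=0$. ∎

Put $\bar\Omega=\Omega^{k-2}/d\Omega^{k-3}$. Every $1$-cycle $z$ in $\mathcal D$ is a boundary $\partial w$. By Lemma 14, the class $Jz:=I(w)\in\bar\Omega$ does not depend on $w$. The map $J$ is additive and equivariant, and $dJz=I(z)$.

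For $g\in\tilde G$, we also write $g$ for its image in $\mathcal D$. The flux is then
$$\mathrm{Flux}(g)=[I(c)]\quad\text{for any }c\in\mathcal C_1\text{ with }\partial c=g-e.$$
Near $e$ it equals $[\theta(g)]$, so it is continuous. It has a continuous set-theoretic section, which sends a harmonic form $\tau$ to the isotopy generated by the vector field $X$ with $i_X\omega=\tau$. Thus the flux is surjective, and $\tilde G_{\rm ex}$ is a retract of the space $\tilde G$. In particular, $\tilde G_{\rm ex}$ is admissible.

Consider the right $\tilde G$-module
$$Q=(\mathcal C_1\oplus\bar\Omega)\big/\{(z,Jz):\partial z=0\}.$$
Form the semidirect product $\tilde G\ltimes Q$, with $(g,q)(h,q')=(gh,\ q\cdot h+q')$. We define $\hat G$ to be the subgroup
$$\hat G:=\big\{(g,(c,a))\ :\ \partial c=g-e,\ \ da=I(c)\big\}.$$
Its image in $\tilde G$ is $\tilde G_{\rm ex}$. Every element of the kernel is uniquely of the form $(e,(0,a))$ with $a\in\bar\Omega$ and $da=0$. So the kernel is $H^{k-2}$. It is central because $\tilde G$ acts trivially on cohomology.

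For $g\in G$ near $e$ and $a\in\Omega^{k-2}$ with $da=\theta(g)$, put
$$[g,a]:=\big(g,(\Delta(e,g),a)\big)\in\hat G.$$
Here $g$ and $\Delta(e,g)$ are lifted to neighbourhoods of $e$ in $\tilde G$ and $\mathcal D$. Since $\partial\Delta(e,h,gh)=\Delta(e,g)\cdot h-\Delta(e,gh)+\Delta(e,h)$, we have
$$[g,a]\,[h,b]=\big[gh,\ h^*a+b-\langle e,h,gh\rangle\big]\tag{5}$$
for $g,h$ near $e$.

By (5), the local section $g\mapsto[g,P\theta(g)]$ of $\hat G\to\tilde G_{\rm ex}$ has a cocycle that is continuous near $(e,e)$. Over a connected base, such a cocycle makes an abstract central extension into a central extension of topological groups, with the given section continuous near $e$ [Nee02, Prop. 2.2]. We give $\hat G$ this topology.

The group $\hat G$ is then first countable and Hausdorff, hence metrizable. It is a principal bundle over $\tilde G_{\rm ex}$ whose fibre is a vector space, so it is admissible. The element $[g,a]$ is the product of $[g,P\theta(g)]$ with the class of $a-P\theta(g)$. It therefore depends continuously on $(g,a)$, for $g$ near $e$.

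**The lifts $\iota_B$.** Choose a ball $B'$ with $B\subset\mathring B'$. For $g\in G(B)$ near $e$, the form $\theta(g)$ is closed and supported in $B$. Since $k-1<n$, we have $H_c^{k-1}(\mathring B')=H_c^{k-2}(\mathring B')=0$. So $\theta(g)$ has a primitive $a$ with compact support in $\mathring B'$, unique up to exact forms. Put
$$\iota_B(g):=[g,a].$$
This does not depend on $B'$, because any two choices contain a third.

The homotopy operator of the compactly supported Poincaré lemma [BT82, §I.4] allows us to take $a=P_B\theta(g)$. Here $P_B$ is continuous and linear, and its values are supported in a fixed compact subset of $\mathring B'$. So $\iota_B$ is continuous near $e$, and by (5) it is multiplicative there.

By the monodromy principle, $\iota_B$ extends to a continuous homomorphism $\tilde G(B)\to\hat G$. These homomorphisms lift the natural maps to $\tilde G$ and are compatible with inclusions, since both statements hold near $e$.

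**The model.** Consider sequences $(g_i,a_i)$ in $G\times\Omega^{k-2}$ that converge to $(e,0)$, satisfy $da_i=\theta(g_i)$ for large $i$, and have both components supported in $U$. We drop the index $i$. Identify $(g,a)$ with $(g',a')$ if, for large indices, $g=g'$ and $a-a'=db$, where $b$ is a null sequence in $\Omega^{k-3}$ supported in $U$. Let $E(U)$ be the set of classes, with the product
$$(g,a)(h,b)=\big(gh,\ h^*a+b-\langle e,h,gh\rangle\big).\tag{6}$$

**Lemma 15.** *Each $E(U)$ is a group, and the functor $E$ is fragmentable.*

*Proof.* By (4) and locality, the product (6) is well defined. Given three elements with first components $f,g,h$, formula (3) shows that their two bracketings differ by $\pm d\langle e,h,gh,fgh\rangle$. This primitive is a null sequence supported in $U$, so the product is associative. The unit is $(e,0)$, and the inverse of $(g,a)$ is $(g^{-1},-(g^{-1})^*a)$. Axiom (E1) is immediate.

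*(E2).* Let $x=(g,a)$ have supports in a compact set $S\subset U\cup V$. Choose a smooth $\rho:M\to[0,1]$, compactly supported in $U$ and equal to $1$ on an open neighbourhood $W$ of $S\setminus V$. For large indices, put
$$f=\mathrm{pr}\big((1-\rho)\,\mathrm{id}+\rho g\big),\qquad\tau=d(\rho a),\qquad h=R(f,\tau),\qquad b=\rho a+\kappa(f,\tau).$$
By Lemma 13, $(h,b)$ converges to $(e,0)$ and $db=\theta(h)$.

Outside $S\cap\operatorname{supp}\rho$, we have $f=\mathrm{id}$ and $\rho a=0$. Hence $h=\mathrm{id}$ and $b=0$ there, and $y:=(h,b)$ defines an element of $E(U)$. On $W$, we have $f=g$ and $\tau=da=\theta(f)$. Hence $h=g$ and $b=a$ there. It follows that
$$y^{-1}x=\big(h^{-1}g,\ a-(h^{-1}g)^*b-\langle e,g,h^{-1}g\rangle\big)$$
is trivial on $W$ and outside $S$. Its supports lie in the compact set $S\setminus W\subset V$, so it comes from $E(V)$.

*(E3).* Suppose that $(g,a)\in E(U)$ and $(g',a')\in E(V)$ agree in $E(U\cup V)$. Then $g=g'$ and $a-a'=db$, where $b$ is a null sequence supported in $U\cup V$. Using a fixed cut-off function, write $b=b_U+b_V$, with null sequences supported in $U$ and $V$ respectively. The sequence
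$$(g,\ a-db_U)=(g',\ a'+db_V)$$
is supported in both $U$ and $V$. It defines the required element of $E(U\cap V)$.

*(E4).* Suppose that $(g,a)$ and $(h,b)$ are supported in disjoint open sets. Then $h^*a=a$. Near every point, either $h=e$ or $gh=h$, so $\langle e,h,gh\rangle=0$. The product is therefore $(gh,a+b)$, in either order. ∎

*Proof of Theorem 11.* Only $\varepsilon$ and the $\lambda_B$ remain to be constructed. Define $\varepsilon:E(M)\to\hat G^\flat$ by $(g,a)\mapsto[g,a]$. It is a homomorphism by (5) and (6).

Every null sequence in $\hat G$ eventually has the form $[g,P\theta(g)+z]$, where $g$ is a null sequence in $\tilde G_{\rm ex}$ and $z$ is a null sequence of harmonic forms. So $\varepsilon$ is surjective. If $[g,a]$ is eventually trivial, then eventually $g=e$ and $a$ is exact. In that case $a=d(Pa)$, and $Pa$ is a null sequence. So $\varepsilon$ is injective.

Define $\lambda_B(g,a)=g\in G(B)^\flat=\tilde G(B)^\flat$. Condition (M1) holds by the definition of $\iota_B$. If $B\subset\mathring B'$ and $g\in G(B)^\flat$, then $(g,P_B\theta(g))$ is an element of $E(\mathring B')$ that maps to $g$. This is (M2). ∎

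Theorems 7, 9 and 11, together with Propositions 4 and 5 and Lemma 6, prove the Main Theorem.

## 3 Application: gluing representations and splittings

In [Hen19, §3], the colimit theorems serve to assemble local actions on a Hilbert space into a global one. We can now do the same on any closed connected manifold, and identify the obstruction when there is one. Throughout this section, $\mathcal B$ is a basis satisfying the two-point condition.

A *local representation* is a family of strongly continuous unitary representations of the groups $\tilde G(B)$, $B\in\mathcal B$, on one Hilbert space, compatible with inclusions.

**Theorem 16.** *In cases (a), (b) and (c), every local representation comes from a unique strongly continuous unitary representation of $\tilde G$.*

*In case (d), a local representation determines a strongly continuous unitary representation of $H^{k-2}(M;\mathbb R)$ that commutes with it. The local representation comes from a representation of $\tilde G_{\rm ex}$ if and only if this representation of $H^{k-2}(M;\mathbb R)$ is trivial.*

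*Proof.* The unitary group is a topological group in the strong operator topology. So local representations are the same as continuous homomorphisms from $C$ to that group. By the Main Theorem, $C$ is $\tilde G$ in the first three cases and $\hat G$ in the last. A representation of $\hat G$ descends to $\tilde G_{\rm ex}$ exactly when the central subgroup $H^{k-2}$ acts trivially. ∎

For an irreducible local representation, Schur's lemma turns this obstruction into a class in $H_{k-2}(M;\mathbb R)$. In the symplectic case every class occurs, through the characters of the factor $\mathbb R$ in Corollary 12.

A *locally split* central extension of $\tilde G$, or of $\tilde G_{\rm ex}$, is a central extension $\Gamma'$ equipped with compatible continuous homomorphisms $\tilde G(B)\to\Gamma'$ that lift the natural maps.

**Theorem 17.** *In cases (a), (b) and (c), every locally split central extension of $\tilde G$ splits. In case (d), isomorphism classes of locally split central extensions of $\tilde G_{\rm ex}$ by $Z$ correspond bijectively to continuous homomorphisms $H^{k-2}(M;\mathbb R)\to Z$.*

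*Proof.* The local lifts assemble to a continuous homomorphism $\psi:C\to\Gamma'$. In the first three cases, this is a splitting.

In case (d), $\psi$ restricts to a continuous homomorphism $\chi:H^{k-2}\to Z$. The formula $(x,z)\mapsto\psi(x)z$ defines a map of central extensions
$$(\hat G\times Z)\big/\{(u,\chi(u)^{-1}):u\in H^{k-2}\}\longrightarrow\Gamma'.$$
It is the identity on the kernel and on the quotient, and both sides are locally products. So it is an isomorphism of topological groups, and it respects the local lifts. Conversely, for any continuous $\chi$, the group on the left is locally split by the $\iota_B$, and its associated homomorphism is $\chi$. ∎

## References

[Ban78] A. Banyaga, *Sur la structure du groupe des difféomorphismes qui préservent une forme symplectique*, Comment. Math. Helv. **53** (1978), 174–227.

[BT82] R. Bott and L. Tu, *Differential forms in algebraic topology*, Springer, 1982.

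[Che46] C. Chevalley, *Theory of Lie groups I*, Princeton University Press, 1946.

[DJNV19] T. Diez, B. Janssens, K.-H. Neeb and C. Vizman, *Central extensions of Lie groups preserving a differential form*, arXiv:1906.03234.

[EK71] R. Edwards and R. Kirby, *Deformations of spaces of imbeddings*, Ann. of Math. **93** (1971), 63–88.

[Got69] D. Gottlieb, *Evaluation subgroups of homotopy groups*, Amer. J. Math. **91** (1969), 729–756.

[Hen19] A. Henriques, *Loop groups and diffeomorphism groups of the circle as colimits*, Comm. Math. Phys. **366** (2019), 537–565; arXiv:1706.08471.

[HR99] S. Haller and T. Rybicki, *On the perfectness of nontransitive groups of diffeomorphisms*, arXiv:math/9902095.

[Ism96] R. Ismagilov, *Representations of infinite-dimensional groups*, Transl. Math. Monogr. **152**, Amer. Math. Soc., 1996.

[JRV24] B. Janssens, L. Ryvkin and C. Vizman, *Universal central extension of the Lie algebra of exact divergence-free vector fields*, arXiv:2409.05182.

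[Lyc77] V. Lychagin, *On sufficient orbits of a group of contact diffeomorphisms*, Math. USSR-Sb. **33** (1977), 223–242.

[Mat11] J. Mather, *On the homology of Haefliger's classifying space*, in *Differential topology*, C.I.M.E. Summer Schools **73**, Springer, 2011, 71–116.

[McD82] D. McDuff, *Local homology of groups of volume preserving diffeomorphisms I*, Ann. Sci. École Norm. Sup. **15** (1982), 609–648.

[Mos65] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. **120** (1965), 286–294.

[MS17] D. McDuff and D. Salamon, *Introduction to symplectic topology*, third edition, Oxford University Press, 2017.

[Nar23] S. Nariman, *Thurston's fragmentation and c-principles*, Forum Math. Sigma **11** (2023); arXiv:2011.04156.

[Nee02] K.-H. Neeb, *Central extensions of infinite-dimensional Lie groups*, Ann. Inst. Fourier **52** (2002), 1365–1442.

[Thu74] W. Thurston, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. **80** (1974), 304–307.

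[Wei99] M. Weiss, *Embeddings from the point of view of immersion theory I*, Geom. Topol. **3** (1999), 67–101.
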